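\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Br}{Br}

\title{A Short Proof of Retract Rationality\\ for Frobenius Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be a Frobenius group with abelian kernel, and let $k(G)$ be the field of invariants of its regular representation over a field $k$. Kang proved that $k(G)$ is retract $k$-rational under mild conditions on $k$. We give a short proof. The solvable case comes down to the two quartic invariants of the quaternion group, and the hypotheses at the prime $3$ turn out to be unnecessary. The non-solvable case comes down to Lang's theorem in characteristic $2$, and to a diagonalization of the trace form of the general quintic in characteristic $0$. The rationality theorems of Maeda, Plans and Kang--Zhou are not used.
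\end{abstract}

%-----------------------------------S1
\section{Introduction}

Fix a field $k$ and a finite group $G$. Left translation gives an action of $G$ on the rational function field $k(x_g:g\in G)$, and we write $k(G)$ for the field of invariants. Noether's problem is to decide when $k(G)$ is $k$-rational, that is, purely transcendental over $k$. For applications to Galois theory, a weaker property due to Saltman is enough.

\begin{defn}[\cite{Sa2}]
Let $k$ be infinite. An extension $L$ of $k$ is \emph{retract $k$-rational} if it is the fraction field of a $k$-algebra whose identity map factors through a $k$-algebra of the form $k[X_1,\dots,X_n][1/f]$.

For any $k$, we write $L\sim L'$ if $L$ and $L'$ become $k$-isomorphic after finitely many indeterminates are adjoined to each. We call $L$ \emph{stably $k$-rational} if $L\sim k$. Retract rationality is preserved by $\sim$ \cite[Proposition 3.6]{Sa2}.
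\end{defn}

\begin{defn}
A \emph{Frobenius group} with \emph{kernel} $N\neq1$ and \emph{complement} $G_0\neq1$ is a finite group $N\rtimes G_0$ in which no non-trivial element of $G_0$ commutes with a non-trivial element of $N$. As in \cite{Ka2}, a \emph{$Z$-group} is a finite group with cyclic Sylow subgroups, and a \emph{$GZ$-group} is one whose Sylow subgroups are cyclic or generalized quaternion.
\end{defn}

We prove the following two theorems. They contain the main results of Kang \cite[Theorems 1.7, 1.8 and 1.11]{Ka2}.

\begin{theorem}\label{tA}
Let $G$ be a solvable Frobenius group with abelian kernel. Let $2^u$ be the largest power of $2$ dividing $\exp(G)$, and put $u'=\max\{u,3\}$. Then $k(G)$ is retract $k$-rational for every infinite field $k$ with $\ch k\ne2$ and $\zeta_{2^{u'}}\in k$.
\end{theorem}

In \cite{Ka2} it is also assumed that $\ch k\neq3$ and that $\zeta_{3^l}\in k$, where $3^l$ is the $3$-part of $\exp(G)$.

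\begin{theorem}\label{tB}
Let $G$ be a non-solvable Frobenius group and $k$ an infinite field. Then $k(G)$ is retract $k$-rational in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\ch k=2$;
\item[{\rm(ii)}] $\ch k=0$ and the extension $k(\zeta_8)/k$ is cyclic;
\item[{\rm(iii)}] $\ch k=0$ and the complement of $G$ is isomorphic to $G_1\times SL_2(\F_5)$ for a $Z$-group $G_1$.
\end{enumerate}
\end{theorem}

Over a number field, retract rationality of $k(G)$ implies that $G$ is a Galois group over $k$, so the applications in \cite{Ka2} to the inverse Galois problem follow as well.

The proof in \cite{Ka2} goes through the six families of $GZ$-groups listed by Zassenhaus and Suzuki. The hardest solvable family is treated with an explicit four-dimensional representation, a chain of changes of variables, and Hajja's theorem on monomial actions. The non-solvable families rest on three earlier rationality theorems: that of Maeda for $A_5$ \cite{Ma}, that of Plans for $SL_2(\F_5)$ \cite{Pl}, and that of Kang and Zhou for a double cover of $S_5$ \cite{KZ}. The last of these combines a reduction theorem of Plans with a computer-aided Galois descent, whose cases depend on which of $-1,2,-2$ is a square in $k$. Maeda's theorem now has a short proof, valid for all $A_n$, by Scavia, Tschinkel and Zhang \cite{STZ}; their paper does not treat the double covers.

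We use none of these rationality theorems, and we do not need the list of six families. Theorem \ref{tA} is proved by an induction whose key step is to divide by a normal quaternion subgroup (Lemma \ref{lQ}). For Theorem \ref{tB} in characteristic $0$, we show that the trace form of the general quintic is
\[
\langle 1,\ 1,\ 1-d,\ b,\ bd(1-d)\rangle ,
\]
where $b$ and $d$ are two of five independent generators of the field of coefficients. This comes from one lemma on partial fractions, applied in degrees $5$ and $3$. Both double covers, over all the fields in question, then reduce to a single equation $I^2=d(d-1)$ for a pure quaternion $I$.

Several ideas are borrowed. The removal of abelian normal Hall subgroups by Saltman's theorems is as in \cite{Ka2}. The rational function in Lemma \ref{lM} comes from Mestre's construction of pencils of polynomials with constant trace form \cite{Me}. The passage from odd degree $n$ to degree $n-1$ in Noether's problem, and the treatment of double covers through their Brauer classes, follow Plans \cite{Pl}. The matrix $(1/(x_i-x_j))$ is also the starting point of \cite{STZ}. Trace forms of small rank are studied in \cite{Se,GMS}, and Lang's theorem is used to construct generic extensions in \cite{CFM}. What we add is the use of Lemma \ref{lQ} as an inductive step, and the second application of Mestre's construction, to a scaled trace form of the cubic resolvent. The latter produces the coordinates $b,d$ and replaces the computations of \cite{KZ}.

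Section 2 contains the group theory, and Section 3 states the general tools. Theorems \ref{tA} and \ref{tB} are proved at the end of Section 4. In Section 5 we note that the same proof works over every totally imaginary number field.

\medskip
\noindent\textbf{Standing notations.}
Representations are finite-dimensional over $k$, and $\PP(W)$ is the space of lines in $W$. The symbol $\zeta_n$ stands for a primitive $n$-th root of unity, $C_n$ for a cyclic group of order $n$, and $Q_8$ for the quaternion group of order $8$. We write $(a,b)$ both for a quaternion algebra and for its class in the Brauer group, which is written additively. For a diagonal quadratic form, $w_2\langle a_1,\dots,a_n\rangle=\sum_{i<j}(a_i,a_j)$.

%-----------------------------------S2
\section{The structure of Frobenius groups}

We start from the classical facts.

\begin{theorem}[{\cite[Chapter 6]{Is}, \cite[Theorem 18.6]{Pa}}]\label{tF}
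Let $N\rtimes G_0$ be a Frobenius group.

{\rm(1)} The orders of $N$ and $G_0$ are coprime. The group $N$ is nilpotent, and it is abelian when $|G_0|$ is even.

{\rm(2) (Burnside)} $G_0$ is a $GZ$-group.

{\rm(3) (Zassenhaus)} If $G_0$ is not solvable, it has a subgroup of index at most $2$ of the form $M\times SL_2(\F_5)$, where $M$ is a $Z$-group of order prime to $30$.
\end{theorem}

Recall also that $Z$-groups are solvable, and that non-trivial subgroups of Frobenius complements are Frobenius complements.

\begin{defn}\label{dC}
Let $\Gamma$ be $A_n$ or $S_n$, with $n=4$ or $5$. By Schur's description of the double covers of $\Gamma$ (see \cite[Section 1.5]{Se}), there is a unique central extension
\[
1\to\{\pm1\}\to\widehat\Gamma\to\Gamma\to1
\]
in which $-1$ is the only involution. We have $\widehat A_n\subset\widehat S_n$ and $\widehat A_5\simeq SL_2(\F_5)$. The group $\widehat S_4$ is the binary octahedral group, a subgroup of $SL_2(\mathbb Z[\frac12,\zeta_8])$.
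\end{defn}

A $GZ$-group contains no $C_2\times C_2$. So if a $GZ$-group is a central extension of $\Gamma$ by $C_2$, it is isomorphic to $\widehat\Gamma$.

\begin{lemma}\label{lG}
Let $H$ be a solvable $GZ$-group or a non-solvable Frobenius complement. Then one of the following holds.
\begin{enumerate}
\item[{\rm(I)}] $H$ has a non-trivial normal Sylow subgroup of odd order.
\item[{\rm(II)}] $H$ is a $2$-group.
\item[{\rm(III)}] $H$ has a normal subgroup $Q\simeq Q_8$ such that $H/Q$ is a $Z$-group, and some homomorphism $H\to\widehat S_4$ is injective on $Q$.
\item[{\rm(IV)}] $H\simeq\widehat A_5$ or $H\simeq\widehat S_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (I) and (II) fail. The Fitting subgroup $\Fit(H)$ is the intersection of the centralizers of the chief factors of $H$, and it contains its own centralizer when $H$ is solvable \cite[5.2.9, 5.4.4]{Ro}. A Sylow subgroup of $H$ that lies in $\Fit(H)$ is normal.

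\medskip
Step 1. A chief factor of a solvable $GZ$-group has prime order $q$ or is $C_2\times C_2$, so it has $q-1$ or $6$ automorphisms. Let $p$ be the largest prime dividing the order of the group. If $p\ge5$, a Sylow $p$-subgroup therefore centralizes every chief factor, and so it is normal.

\medskip
Step 2. Let $H$ be solvable. By Step 1, the largest prime dividing $|H|$ is $3$. A Sylow $3$-subgroup $H_3$ is not normal, so it does not centralize $\Fit(H)$. It is cyclic and contains the $3$-part of $\Fit(H)$. Hence it acts non-trivially on the $2$-part $Q$ of $\Fit(H)$. Among cyclic and generalized quaternion $2$-groups, only $Q_8$ has an automorphism of order $3$. Thus $Q\simeq Q_8$.

Let $C$ be the centralizer of $Q$. Then $\Gamma=H/C$ is a subgroup of $\operatorname{Aut}(Q)\simeq S_4$ of order divisible by $12$, so it is $A_4$ or $S_4$. In a generalized quaternion group, the centralizer of a non-abelian subgroup has order $2$. Hence $C=Z(Q)\times T$, where $T$ is a $3$-group, normal in $H$. Now $H/T$ is a $GZ$-group and a central extension of $\Gamma$ by $C_2$. So $H/T\simeq\widehat\Gamma\subset\widehat S_4$. Since $4\nmid|H/Q|$, we have (III).

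\medskip
Step 3. Let $H$ be non-solvable, and take $M$ as in Theorem \ref{tF}(3). It is a normal Hall subgroup of $H$. If $M\ne1$, Step 1 applied to $M$ gives (I). So $H$ contains $SL_2(\F_5)$ with index $1$ or $2$, and $H/\{\pm1\}$ is $A_5$, $S_5$ or $A_5\times C_2$. The last group does not occur, because its Sylow $2$-subgroup needs three generators. This gives (IV).
\end{proof}

%-----------------------------------S3
\section{Preliminaries}

\begin{theorem}[Saltman]\label{tS}
Let $k$ be infinite, and let $N$ be a finite abelian group of exponent $2^rs$ with $s$ odd.

{\rm(1) \cite[Theorem 4.12]{Sa2}, \cite[Theorem 3.7]{Ka1}.} If $\ch k=2$ or $k(\zeta_{2^r})/k$ is cyclic, then $k(N)$ is retract $k$-rational. In particular this holds whenever $|N|$ is odd.

{\rm(2) \cite[Theorem 3.5]{Sa1}, \cite[Theorem 3.5]{Ka1}.} Let a finite group $H$ of order prime to $|N|$ act on $N$. If $k(N)$ and $k(H)$ are retract $k$-rational, then so is $k(N\rtimes H)$.
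\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{HK}, \cite[Theorem 3.1]{AHK}}]\label{tN}
Let a finite group $G$ act on a rational function field $L(z_1,\dots,z_n)$. Suppose that $G$ preserves $L$ and sends each $z_i$ to a polynomial of degree $1$ in $z_1,\dots,z_n$ over $L$. If $G$ is faithful on $L$, or if $n=1$, then $L(z_1,\dots,z_n)^G$ is rational over $L^G$.
\end{theorem}

Let $V$ and $W\neq0$ be representations of $G$ such that $V\oplus W$ is faithful. Then
\begin{equation}\label{eN}
k(G)\sim k(V\oplus W)^G\sim k(V\times\PP(W))^G .
\end{equation}
For the first relation, add the regular representation to $V\oplus W$ and apply Theorem \ref{tN} over each of the two faithful summands. The second relation is the case $n=1$, with $z_1$ a non-zero linear form on $W$.

\begin{theorem}[Lang \cite{La}]\label{tL}
Let $S$ be a smooth connected algebraic group over $\F_q$, with Frobenius endomorphism $\operatorname{Fr}$. The map $s\mapsto s^{-1}\operatorname{Fr}(s)$ induces an isomorphism of $\F_q$-varieties $S(\F_q)\backslash S\simeq S$.
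\end{theorem}

Let $P\in K[X]$ be monic and separable, where $\ch K\ne2$. Define two quadratic forms on $K[X]/(P)$ by
\[
T_P(\psi)=\Tr(\psi^2),\qquad T^*_P(\psi)=\Tr(X\psi^2).
\]
Modulo squares, $\det T_P$ is the discriminant of $P$, and
\begin{equation}\label{eD}
\det T^*_P=(-1)^{\deg P}P(0)\det T_P .
\end{equation}

\begin{theorem}[{Serre \cite[Th\'eor\`eme 1]{Se}}]\label{tW}
Suppose that $P$ has degree $5$ and discriminant $d$. Pull back the class of $\widehat S_5$ in $H^2(S_5,\{\pm1\})$ along the Galois action on the roots of $P$. The resulting element of $\Br(K)$ is $w_2(T_P)+(2,d)+(-1,d)$.
\end{theorem}

Serre states the formula $w_2(T_P)+(2,d)$, for the double cover in which transpositions lift to involutions. The class of $\widehat S_5$ differs from that one by the cup square of the sign character, which contributes $(d,d)=(-1,d)$.

%-----------------------------------S4
\section{Main results}

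The first lemma is all that the solvable case requires.

\begin{lemma}\label{lQ}
Assume that $\ch k\neq2$ and $i=\sqrt{-1}\in k$. Let $Q\simeq Q_8$ be a normal subgroup of a finite group $H$. If some two-dimensional representation $W$ of $H$ is faithful on $Q$, then $k(H)\sim k(H/Q)$.
\end{lemma}

\begin{proof}
In suitable coordinates on $W$, the group $Q$ is generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. The space $U$ of $Q$-invariant quartic forms has the basis $x^4+y^4,\ x^2y^2$. Since $Q$ is normal, $U$ is a representation of $H/Q$.

The ratio of the two basis forms has degree $4$ as a function of $x/y$, and $Q$ acts on $\PP(W)$ through a group of order $4$. Hence $k(\PP(W))^Q=k(\PP(U^*))$, compatibly with $H/Q$. Let $V$ be the regular representation of $H/Q$. Then $V\oplus W$ is faithful for $H$, and \eqref{eN} gives
\[
k(H)\sim k(V\times\PP(W))^H=k(V\times\PP(U^*))^{H/Q}\sim k(H/Q).\qedhere
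\]
\end{proof}

We turn to $\widehat A_5$ and $\widehat S_5$, first in characteristic $2$.

\begin{theorem}\label{t2}
If $\ch k=2$, then $k(\widehat A_5)$ and $k(\widehat S_5)$ are stably $k$-rational.
\end{theorem}

\begin{proof}
Step 1. Let $\Gamma=A_5$ or $S_5$. We recall why $k(\widehat\Gamma)\sim k(\Gamma)$; a sharper statement is \cite[Theorem 1.1]{KP}. Put $L=k(x_g:g\in\Gamma)$. Since $H^2(\Gamma,L)=0$, the inflation-restriction sequence shows that the isomorphism $\{\pm1\}\to\F_2\subset L$ extends to a $1$-cocycle $g\mapsto a_g$ of $\widehat\Gamma$ in $L$. The rule $g(z)=z+a_g$ defines a faithful action of $\widehat\Gamma$ on $L(z)$. Adjoining the regular representation of $\widehat\Gamma$ and using Theorem \ref{tN} as for \eqref{eN}, we get $k(\widehat\Gamma)\sim L(z)^{\widehat\Gamma}$. This field equals $L(z^2+z)^\Gamma$, which is rational over $k(\Gamma)$ by Theorem \ref{tN}.

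\medskip
Step 2. The elementary symmetric functions show that $k(S_5)\sim k$. For $A_5\simeq SL_2(\F_4)$, let $S\subset V$ be the Weil restrictions from $\F_4$ to $\F_2$ of $SL_2$ and of the space of $2\times2$ matrices. The group $A_5=S(\F_2)$ acts linearly and faithfully on $V$ by left multiplication. The map
\[
m\mapsto\bigl(m\cdot\operatorname{diag}(1,\det m)^{-1},\ \det m\bigr)
\]
is an equivariant birational map from $V$ to $S\times\A^2$, with trivial action on $\A^2$. By Theorem \ref{tL}, the quotient of $V$ by $A_5$ is birational to $S\times\A^2$, and hence to $V$. Extending scalars to $k$ gives $k(A_5)\sim k$.
\end{proof}

In characteristic $0$ we use the following form of Mestre's construction. Call a monic polynomial \emph{general} if its non-leading coefficients are algebraically independent over $k$. We write $k_P$ for the field generated over $k$ by the coefficients of a polynomial $P$.

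\begin{lemma}\label{lM}
Let $\ch k=0$, and let $P$ be a general polynomial of degree $n=3$ or $5$. There is a general polynomial $P_0\in k_P[X]$ of degree $n-1$ such that $k_P=k_{P_0}(P(0))$ and, over $k_P$,
\[
T_P\simeq T_{P_0}\perp\langle1\rangle,\qquad
T^*_P\simeq T^*_{P_0}\perp\langle-P(0)/P_0(0)\rangle .
\]
\end{lemma}

\begin{proof}
Step 1. We construct $P_0$. For distinct $z_1,\dots,z_m$, let $M(z)$ be the skew-symmetric matrix with off-diagonal entries $1/z_{ij}$, where $z_{ij}=z_i-z_j$. If the $z_i$ are real and $m=2$ or $4$, then $M(z)$ is invertible. Indeed, for $z_1>z_2>z_3>z_4$ its Pfaffian
\[
\frac1{z_{12}z_{34}}-\frac1{z_{13}z_{24}}+\frac1{z_{14}z_{23}}
\]
is positive, because $z_{12}z_{34}<z_{13}z_{24}$.

Let $x_1,\dots,x_n$ be the roots of $P$. They are independent variables, so an element of $\Q(x_1,\dots,x_n)$ is non-zero if it takes a non-zero value when the $x_i$ are specialized to distinct real numbers. It follows that $M(x)$ has rank $n-1$. Its kernel is spanned by the vector $(c_i)$ of signed principal Pfaffians of size $n-1$. Each $c_i$, and also $\sum c_i^2$, is non-zero at every such real point. Put
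\[
h=\sum_i\frac{c_i}{X-x_i},\qquad f=\sum_i\frac{c_i^2}{X-x_i}.
\]
The residue of $h^2$ at $x_i$ is $2c_i\sum_{j\ne i}c_j/(x_i-x_j)=0$. Therefore
\begin{equation}\label{eM}
f'=-h^2 .
\end{equation}
Expanding at infinity gives $\sum c_i^2=(\sum c_i)^2$, so we may rescale the $c_i$ to make both sums equal to $1$. This determines them uniquely, so $S_n$ permutes them as it permutes the $x_i$. Thus
\[
f=P_0/P,\qquad h=R/P,
\]
where $P_0,R\in k_P[X]$ are monic of degree $n-1$ and prime to $P$.

Let $y_1,\dots,y_{n-1}$ be the roots of $P_0$. At a real point as above, $f$ has positive residues, so it vanishes between any two consecutive poles. There the $y_j$ are real and distinct. Consequently the discriminant of $P_0$ and $\det M(y)$, which both lie in $\Q(x_1,\dots,x_n)$, are non-zero. As the zeros of $f$ are simple, \eqref{eM} shows that $R$ is prime to $P_0$.

\medskip
Step 2. We recover $P$ from $P_0$ and one more parameter. Write
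\[
h/f=R/P_0=1+\sum_j\frac{a_j}{X-y_j},\qquad a_j\ne0 .
\]
The square of this function is $(1/f)'$, so it has no residues. This says that $M(y)$ sends the vector $(a_j)$ to $(-1,\dots,-1)$. Since $M(y)$ is invertible, the $a_j$ lie in $k(y_1,\dots,y_{n-1})$, and the Galois group of this field over $k_{P_0}$ permutes them as it permutes the $y_j$. Hence
\[
r=X-\sum_j\frac{a_j^2}{X-y_j}
\]
lies in $k_{P_0}(X)$. It has the same derivative as $1/f$, so $P=P_0\cdot(r+s)$ for some $s\in k_P$. Thus $k_P=k_{P_0}(s)$. Counting transcendence degrees, we see that $P_0$ is general. In particular $P_0(0)\neq0$, so we may replace the generator $s$ by $P(0)=P_0(0)(r(0)+s)$.

\medskip
Step 3. We compare the forms. Let $\Psi$ be the space of functions $\psi=\varphi/R$ with $\varphi\in k_P[X]$ and $\deg\varphi<n$. The maps
\[
\psi\mapsto\psi\bmod P,\qquad \psi\mapsto(\psi\bmod P_0,\ \psi(\infty))
\]
identify $\Psi$ with $k_P[X]/(P)$ and with $k_P[X]/(P_0)\oplus k_P$. By \eqref{eM}, $\psi^2\,df/f=-\varphi^2\,dX/(PP_0)$, which is regular outside the $x_i$, the $y_j$ and $\infty$. At these points $df/f$ has simple poles, with residues $-1$, $1$ and $1$ respectively. The residue theorem gives
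\[
\sum_i\psi(x_i)^2=\sum_j\psi(y_j)^2+\psi(\infty)^2,
\]
which is the first isometry.

If $\psi(\infty)=0$, the same argument for $X\psi^2\,df/f$ gives $\sum x_i\psi(x_i)^2=\sum y_j\psi(y_j)^2$. So $T^*_{P_0}$ is a non-degenerate subform of $T^*_P$ of codimension one. Its orthogonal complement is $\langle-P(0)/P_0(0)\rangle$ by \eqref{eD}, because $T_P$ and $T_{P_0}$ have the same determinant.
\end{proof}

\begin{lemma}\label{lT}
Let $\ch k=0$, and let $P$ be a general quintic. There are algebraically independent elements $b,d,t_1,t_2,t_3$ such that $k_P=k(b,d,t_1,t_2,t_3)$ and
\[
T_P\simeq\langle1,\ 1,\ 1-d,\ b,\ bd(1-d)\rangle .
\]
\end{lemma}

\begin{proof}
Let $P_0$ be the quartic given by Lemma \ref{lM}, with roots $y_1,\dots,y_4$. Put
\begin{align*}
u_0&=\tfrac12(y_1+y_2+y_3+y_4), & u_1&=\tfrac12(y_1+y_2-y_3-y_4),\\
u_2&=\tfrac12(y_1-y_2+y_3-y_4), & u_3&=\tfrac12(y_1-y_2-y_3+y_4).
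\end{align*}
The group $S_4$ fixes $u_0$, and acts on $u_1,u_2,u_3$ by the $24$ signed permutations that preserve $w=u_1u_2u_3$. So the cubic resolvent $C=\prod_{i=1}^3(X-u_i^2)$ is general, $C(0)=-w^2$, and $k_{P_0}=k_C(u_0,w)$.

Given $\psi\in k_{P_0}[X]/(P_0)$, define $v_0,\dots,v_3$ from the values $\psi(y_j)$ by the same orthogonal substitution. Then $v_0\in k_{P_0}$, and $S_4$ permutes $v_1/u_1,\ v_2/u_2,\ v_3/u_3$ as it permutes the $u_i^2$. Hence $v_i=u_i\chi(u_i^2)$ for $i=1,2,3$, with a unique $\chi\in k_{P_0}[X]/(C)$. The identity
\[
\sum_j\psi(y_j)^2=v_0^2+\sum_{i=1}^3u_i^2\chi(u_i^2)^2
\]
shows that $T_{P_0}\simeq\langle1\rangle\perp T^*_C$ over $k_{P_0}$.

Now apply Lemma \ref{lM} to $C$, and write $C_0=X^2-bX+c$. Altogether,
\[
k_P=k(b,c,u_0,w,P(0)),\qquad T_P\simeq\langle1,1,w^2/c\rangle\perp T^*_{C_0}.
\]
The binary form $T^*_{C_0}$ takes the value $b$ at $1$ and has determinant $c(b^2-4c)$. Replace the generator $c$ by $d=1-4c/b^2$. Modulo squares, $c$ is $1-d$ and $b^2-4c$ is $d$. The lemma follows.
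\end{proof}

\begin{theorem}\label{t0}
Let $\ch k=0$. Then $k(\widehat A_5)$ is stably $k$-rational. If $k(\zeta_8)/k$ is cyclic, so is $k(\widehat S_5)$.
\end{theorem}

\begin{proof}
Let $\Gamma=A_5$ or $S_5$ act on $V=k^5$ by permuting the coordinates $x_i$. Put $K=k(V)^\Gamma$, and apply Lemma \ref{lT} to $P=\prod(X-x_i)$. The discriminant of $P$ is $d$ modulo squares. Hence $K=k_1(b,t_1,t_2,t_3)$, where $k_1=k(d)$ for $S_5$ and $k_1=k(\sqrt d)$ for $A_5$.

\medskip
Step 1. Let $W$ be the subspace of the regular representation of $\widehat\Gamma$ on which the central involution acts as $-1$. By \eqref{eN},
\[
k(\widehat\Gamma)\sim k(V\times\PP(W))^\Gamma=K(Y),
\]
where $Y$ is the twist of $\PP(W)$ by the $\Gamma$-extension $k(V)/K$. This is a Severi--Brauer variety. Since $\widehat\Gamma\to GL(W)$ lifts $\Gamma\to PGL(W)$, its class $\alpha\in\Br(K)$ is the pull-back of the class of $\widehat\Gamma$.

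Lemma \ref{lT}, with the rules $(a,1-a)=0$ and $(a,a)=(-1,a)$, gives $w_2(T_P)=(-1,1-d)+(b,d(d-1))$. By Theorem \ref{tW},
\begin{align*}
\alpha&=(b,d(d-1))+(-1,d(1-d))+(2,d)\\
&=(d(d-1),-b)+(-1,-1)+(2,d).
\end{align*}
One of the last two terms vanishes over $k_1$. For $A_5$ this is because $d$ is a square. For $S_5$, the hypothesis says that one of $2,-1,-2$ is a square in $k$; in the first case $(2,d)=0$, and in the other two $(-1,-1)=0$. Thus
\[
\alpha=(d(d-1),-b)+B,
\]
where $B$ is one of the quaternion algebras $(-1,-1)$ and $(2,d)$ over $k_1$.

\medskip
Step 2. Let $Y'$ be the $K$-variety of isomorphisms from $(d(d-1),-b)$ to $B$. Explicitly, it consists of the pairs of pure quaternions $I,J$ of $B$ with
\[
I^2=d(d-1),\qquad IJ=-JI,\qquad J^2=-b .
\]
It is a torsor under $PGL_1(B)$, which is an open subset of $\PP^3$. Over any extension of $K$, each of $Y$ and $Y'$ has a point exactly when $\alpha$ vanishes there, and is then rational. So $K(Y\times Y')$ is rational over both $K(Y)$ and $K(Y')$. Hence $k(\widehat\Gamma)\sim K(Y')$.

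The third equation only eliminates the variable $b$. The second says that $J$ lies in the plane orthogonal to $I$. Therefore $K(Y')$ is rational over the function field $k_1(D)$ of the quadric
\[
D:\quad I^2=d(d-1).
\]

Step 3. It remains to see that $k_1(D)$ is $k$-rational. Let $i,j$ be the standard generators of $B$.

\smallskip
\emph{Case 1.} $\Gamma=A_5$, $d=\delta^2$ and $B=(-1,-1)$. With $I=\delta(\xi i+\eta j+\theta ij)$, the equation becomes $\xi^2+\eta^2+\theta^2+\delta^2=1$.

\smallskip
\emph{Case 2.} $\Gamma=S_5$ and $B=(-1,-1)$. With $I=\xi i+\eta j+\theta ij$, it becomes $\xi^2+\eta^2+\theta^2+d^2=d$.

\smallskip
\emph{Case 3.} $\Gamma=S_5$ and $B=(2,d)$. With $I=d\xi i+\eta j+\theta ij$, it becomes $2d\xi^2+\eta^2-2\theta^2=d-1$.

\smallskip
The first two equations define smooth quadrics over $k$ with a $k$-point. The third is linear in $d$. All three varieties are therefore $k$-rational.
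\end{proof}

We can now prove the theorems of Section 1. Both proofs use the following remark. In case (I) of Lemma \ref{lG}, the Schur--Zassenhaus theorem gives $H=H_p\rtimes H'$ with $H_p$ a cyclic Sylow subgroup of odd order. By Theorem \ref{tS}, $k(H)$ is then retract $k$-rational as soon as $k(H')$ is.

\begin{proof}[Proof of Theorem \ref{tA}]
By Theorems \ref{tF} and \ref{tS}, it suffices to show that $k(H)$ is retract $k$-rational for every solvable $GZ$-group $H$ whose exponent divides $\exp(G)$. We use induction on $|H|$ and Lemma \ref{lG}.

In case (I), pass to $H'$.

In case (II), $H$ is cyclic or generalized quaternion, of exponent dividing $2^u$. So it has a faithful two-dimensional representation $W$ over $k$. By \eqref{eN} and L\"uroth's theorem, $k(H)\sim k(\PP(W))^H\sim k$.

In case (III), since $\zeta_8\in k$, Definition \ref{dC} gives a representation $H\to\widehat S_4\to SL_2(k)$. It sends the involution of $Q$ to $-1$, so it is faithful on $Q$. By Lemma \ref{lQ}, $k(H)\sim k(H/Q)$, and the induction hypothesis applies to $H/Q$.
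\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $N$ be the kernel and $G_0$ a complement. By Theorem \ref{tF}, $G_0$ is non-solvable of even order, and $N$ is abelian of odd order. By Theorem \ref{tS}, it suffices to treat $k(G_0)$.

Starting from $G_0$, pass from $H$ to $H'$ as long as case (I) of Lemma \ref{lG} applies. We end with a non-solvable subgroup of odd index in $G_0$, which must be $\widehat A_5$ or $\widehat S_5$. Under hypothesis (iii) it is $\widehat A_5$: the order of $G_1$ is odd because $G_0$ contains no $C_2\times C_2$, and so $16\nmid|G_0|$. Theorems \ref{t2} and \ref{t0} complete the proof.
\end{proof}

%-----------------------------------S5
\section{Remarks about the ground field}

Some condition on $k$ is needed for $\widehat S_5$, since $\Q(\widehat S_5)$ is not retract $\Q$-rational by a theorem of Serre (see \cite[Example 33.27]{GMS} and \cite[Theorem 1.2]{KZ}). However, the proof of Theorem \ref{t0} allows a weaker one.

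\begin{theorem}
Let $\ch k=0$, and suppose that $(-1,-1)$ splits over $k(\sqrt2)$. Then $k(\widehat S_5)$ is stably $k$-rational, and $k(G)$ is retract $k$-rational for every non-solvable Frobenius group $G$. This applies to every totally imaginary number field $k$.
\end{theorem}

\begin{proof}
The case $\sqrt2\in k$ has been treated. Otherwise $(-1,-1)\simeq(2,e)$ for some $e\in k^\times$, and we may take $B=(2,ed)$ in the proof of Theorem \ref{t0}. The equation of Case 3 becomes $2d\xi^2+e(\eta^2-2\theta^2)=d-1$, which is still linear in $d$. The proof of Theorem \ref{tB} is unchanged.

If $k$ is a totally imaginary number field, then $k(\sqrt2)$ has no real place, and its completions above $2$ have even degree over $\Q_2$. So $(-1,-1)$ splits at every place of $k(\sqrt2)$, and hence over $k(\sqrt2)$.
\end{proof}

\begin{thebibliography}{GMS}

\bibitem[AHK]{AHK} H. Ahmad, M. Hajja and M. Kang, \textit{Rationality of some projective linear actions}, J. Algebra 228 (2000), 643--658.

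\bibitem[CFM]{CFM} E. Y. Chen, J. T. Ferrara and L. Mazurowski, \textit{Generic extensions and generic polynomials for linear algebraic groups}, arXiv:1601.04201.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \textit{Cohomological invariants in Galois cohomology}, Univ. Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[HK]{HK} M. Hajja and M. Kang, \textit{Some actions of symmetric groups}, J. Algebra 177 (1995), 511--535.

\bibitem[Is]{Is} I. M. Isaacs, \textit{Finite group theory}, Graduate Studies in Math. 92, Amer. Math. Soc., 2008.

\bibitem[Ka1]{Ka1} M. Kang, \textit{Retract rational fields}, arXiv:0911.2521.

\bibitem[Ka2]{Ka2} M. Kang, \textit{Frobenius groups and retract rationality}, arXiv:1204.1796.

\bibitem[KP]{KP} M. Kang and B. Plans, \textit{Reduction theorems for Noether's problem}, arXiv:0709.1297.

\bibitem[KZ]{KZ} M. Kang and J. Zhou, \textit{Noether's problem for $\widehat S_4$ and $\widehat S_5$}, Pacific J. Math. 258 (2012), no.~2; arXiv:1006.1158.

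\bibitem[La]{La} S. Lang, \textit{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

\bibitem[Ma]{Ma} T. Maeda, \textit{Noether's problem for $A_5$}, J. Algebra 125 (1989), 418--430.

\bibitem[Me]{Me} J.-F. Mestre, \textit{Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$}, J. Algebra 131 (1990), 483--495.

\bibitem[Pa]{Pa} D. S. Passman, \textit{Permutation groups}, Benjamin, New York, 1968.

\bibitem[Pl]{Pl} B. Plans, \textit{On Noether's problem for central extensions of symmetric and alternating groups}, J. Algebra 321 (2009), 3704--3713.

\bibitem[Ro]{Ro} D. J. S. Robinson, \textit{A course in the theory of groups}, Graduate Texts in Math. 80, Springer, 1982.

\bibitem[Sa1]{Sa1} D. J. Saltman, \textit{Generic Galois extensions and problems in field theory}, Advances in Math. 43 (1982), 250--283.

\bibitem[Sa2]{Sa2} D. J. Saltman, \textit{Retract rational fields and cyclic Galois extensions}, Israel J. Math. 47 (1984), 165--215.

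\bibitem[Se]{Se} J.-P. Serre, \textit{L'invariant de Witt de la forme $\Tr(x^2)$}, Comment. Math. Helv. 59 (1984), 651--676.

\bibitem[STZ]{STZ} F. Scavia, Y. Tschinkel and Z. Zhang, \textit{Noether's problem for alternating groups}, arXiv:2612.15264.

\end{thebibliography}

\end{document}
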